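\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{propn}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\Sc}{\mathcal S}
\newcommand{\wind}{\operatorname{wind}}
\newcommand{\link}{\operatorname{link}}

\begin{document}

\title[Two Reeb orbits with self-linking number $-1$]{Two closed Reeb orbits with self-linking number $-1$ on the tight 3-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every Reeb flow on the tight 3-sphere has at least two prime closed orbits with self-linking number $-1$. No genericity or convexity is assumed, and the number two is optimal. More precisely, either two closed orbits form a Hopf link, or there are two orbits with self-linking number $-1$ whose periods and rotation numbers satisfy a priori bounds.
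\end{abstract}

\maketitle

\section{Introduction}\label{intro}

This paper concerns the transverse knots that must occur as closed orbits of an arbitrary Reeb flow on the tight 3-sphere.

Let $\lambda_0$ be the standard contact form on $S^3$. By a theorem of Eliashberg, every tight contact form $\lambda$ on $S^3$ is diffeomorphic to $f\lambda_0$ for some smooth $f>0$. Its Reeb vector field $R$ is defined by $i_Rd\lambda=0$ and $\lambda(R)=1$. Closed orbits of $R$ are understood to be prime. The bundle $\xi=\ker\lambda$ has a global trivialization, unique up to homotopy. The self-linking number $sl(P)$ of a closed orbit $P$ is the linking number of $P$ with its push-off along this trivialization. The rotation number $\rho(P)\in\R$ is the average number of turns per period made by the linearized flow in the same trivialization.

The basic existence result with topological information is the following.

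\begin{theorem}[Hofer, Wysocki and Zehnder~\cite{unknotted}]\label{theo_one}
Every Reeb flow on the tight 3-sphere has an unknotted closed orbit with self-linking number $-1$.
\end{theorem}

It is also known that this orbit is never the only one.

\begin{theorem}[\cite{CGH,GHHM}]\label{theo_two}
Every Reeb flow on the tight 3-sphere has at least two closed orbits.
\end{theorem}

Theorem~\ref{theo_two} has since been greatly improved. Cristofaro-Gardiner, Hryniewicz, Hutchings and Liu~\cite{CGHL1,CGHL2} proved that there are two or infinitely many closed orbits, and that in the first case they form a Hopf link. See~\cite{LL} for general 3-manifolds. Cristofaro-Gardiner and Edtmair~\cite{CGE} proved that there is always a Birkhoff section. When the flow has infinitely many closed orbits, these statements do not give the self-linking number of any of them. Our first result sharpens Theorem~\ref{theo_two} in this direction.

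\begin{theorem}\label{main}
Every Reeb flow on the tight 3-sphere has at least two closed orbits with self-linking number $-1$.
\end{theorem}

The bound is optimal even among flows with infinitely many closed orbits. On an ellipsoid whose axes have periods $2$ and $3$, every orbit other than the axes is a trefoil with self-linking number $1$.

Theorem~\ref{main} was known under additional hypotheses. For non-degenerate contact forms it follows from the finite-energy foliations of Hofer, Wysocki and Zehnder~\cite{fols}. For dynamically convex contact forms it is due to Hryniewicz~\cite{systems}. He showed that a fixed point of the return map to the disk-like global surface of section of~\cite{convex} has self-linking number $-1$.

\begin{defn}
Two closed orbits form a \emph{Hopf link} if both have self-linking number $-1$ and their union is isotopic to a pair of Hopf fibers.
\end{defn}

We deduce Theorem~\ref{main} from a more precise statement.

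\begin{theorem}\label{main2}
For every $C_0>0$ there is $B>0$ such that, whenever $0<f\leq C_0$, the Reeb flow of $f\lambda_0$ has at least one of the following:
\begin{itemize}
\item[(i)] two closed orbits forming a Hopf link;
\item[(ii)] two closed orbits with self-linking number $-1$, rotation number in $[0,2]$ and period at most $B$.
\end{itemize}
\end{theorem}

In case (i) both orbits are unknotted. We do not prove this in case (ii). Thus we leave open the stronger question of whether there are always two \emph{unknotted} orbits with self-linking number $-1$. \\

\noindent{\bf Outline of main arguments.} Suppose that (ii) fails. In Section~\ref{section_limits} we approximate the contact form by non-degenerate ones. A self-linking computation shows that all binding orbits of the associated foliations converge, with multiplicity one, to a single orbit $A$ with $\rho(A)\geq1$.

The difficult case is $\rho(A)=1$, where bindings of different indices may collide. In Section~\ref{section_local} we show that the generating function of the return map must then have a local maximum at $A$. Otherwise a modification near $A$ would remove every possible binding of index $3$. We can therefore approximate the flow by flows with a disk-like section bounded by $A$, and fixed points of their return maps give Hopf links.

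As the approximation improves, these fixed points could spend longer and longer times near $A$. In Section~\ref{section_hopf} we prevent this by choosing them in a fixed homology class of the complement of a second orbit.

\section{Preliminaries}\label{preliminaries}

\subsection{Rotation numbers and braids}

If $P$ is non-degenerate then its Conley-Zehnder index is $2\rho(P)$ when $\rho(P)\in\Z$, and $2\lfloor\rho(P)\rfloor+1$ otherwise. The rotation number of any closed orbit $P$ with respect to its Seifert framing is $\rho(P)+sl(P)$.

Choose coordinates $(t,z)\in\R/\Z\times\D$ near $P=\R/\Z\times 0$ which induce the framing given by the global trivialization of $\xi$, and in which $dt(R)>0$. A closed orbit $K$ in this tube is a braid $t\mapsto(t,z(t))$, $t\in\R/m\Z$. Pushing it off in a constant direction of $\D$ gives
\begin{equation}\label{sl_braid}
sl(K)=m^2sl(P)+\sum_{a=1}^{m-1}\wind\big(t\in\R/m\Z\mapsto z(t+a)-z(t)\big).
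\end{equation}
The formula remains valid, with the same constant $sl(P)$, after deforming the contact form through contact forms that satisfy $dt(R)>0$ in the tube.

\subsection{Finite-energy foliations}

We use the following part of the main result of~\cite{fols}.

\begin{theorem}[Hofer, Wysocki and Zehnder]\label{theo_fols}
For every $C>0$ there is $B_0>0$ with the following property. If $f\lambda_0$ is non-degenerate and $0<f<C$, then there is a finite set of closed orbits, called binding orbits, whose complement is foliated by surfaces transverse to the flow. Moreover:
\begin{itemize}
\item[(a)] Every binding orbit has self-linking number $-1$, index $1$, $2$ or $3$, and period at most $B_0$.
\item[(b)] Some binding orbit has index $3$.
\item[(c)] If all binding orbits have index $3$, then every leaf is the interior of an embedded disk bounded by a binding orbit.
\end{itemize}
\end{theorem}

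The leaves are projections of finite-energy spheres with one positive puncture, whose negative punctures have index $1$ or $2$. All but finitely many have Fredholm index $2$ and a positive puncture of index $3$. This gives (b) and (c). The period bound comes from the construction in~\cite{fols}. There the leaves are obtained by stretching the neck of spheres homologous to a line in a projective plane containing the hypersurface, and the area of that line can be chosen in terms of $C$.

For the rest of the paper we fix $\lambda=f\lambda_0$ with $f\leq C_0$, and we set $C=4C_0$ and $B=B_0+1$.

\begin{defn}
A contact form $\mu$ is \emph{admissible} if it is diffeomorphic to $f'\lambda_0$ with $0<f'<C$. We write $\Sc(\mu)$ for the set of its closed orbits with $sl=-1$, $0\leq\rho\leq2$ and period at most $B$.
\end{defn}

\subsection{Modifications in a flow box}\label{section_box}

Every point has a flow box $[0,\tau]\times D$ in which the contact form equals $ds+\alpha$. Here $D\subset\R^2$ is a disk centered at the origin and $\alpha=\frac12(x\,dy-y\,dx)$. Our convention for Hamiltonian vector fields is $X_G=(G_y,-G_x)$. Thus the flow turns counterclockwise around a maximum of $G$.

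Let $G_t$, $t\in[0,1]$, be a compactly supported Hamiltonian on $D$. Fix a non-decreasing smooth $b:[0,\tau]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $\tau$, and put $\tilde G(s,z)=b'(s)G_{b(s)}(z)$. By \emph{inserting} $G$ into a contact form $\mu$ we mean replacing $\mu$ by $\mu+\tilde G\,ds$.

\begin{lemma}\label{lemma_insert}
If $\sup(|G|+|z||\nabla G|)$ is small enough in terms of $b$, then $\mu+\tilde G\,ds$ is a contact form diffeomorphic to $e^h\mu$ with $|h|\leq\frac12$. Its Reeb flow crosses the box in time close to $\tau$, and the induced map of $D$ is the time-one map of $G$.
\end{lemma}

\begin{proof}
For $u\in[0,1]$ let $\mu_u=\mu+u\tilde G\,ds$. The kernel of $d\mu_u$ is spanned by $\partial_s+uX_{\tilde G}$. On this vector $\mu_u$ takes the value $1+u\tilde G+u\alpha(X_{\tilde G})$, which is close to $1$. So each $\mu_u$ is a contact form, and the statement about the flow follows. The logarithmic derivative of the conformal factor of the Gray isotopy is $\tilde G\,ds(R_{\mu_u})$, which is small.
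\end{proof}

We never make more than two insertions into $\lambda$. Since $e<4$, all the resulting forms are admissible.

\subsection{Blowing up an orbit}\label{section_blowup}

Let $A$ be a closed orbit of period $T_A$. Replacing $A$ by its circle bundle of normal directions gives a compact manifold $M_A$ with torus boundary. The field $R$ lifts to a smooth vector field $\hat R$ on $M_A$, tangent to the boundary.

Let $y_A\in H^1(M_A;\Z)$ be the class given by the linking number with $A$. For an invariant probability measure $\nu$ on $M_A$ set $y_A(\nu)=\int\beta(\hat R)\,d\nu$, where $\beta$ is any closed form representing $y_A$. If $\nu$ is supported on the boundary then
\begin{equation}\label{boundary_measure}
y_A(\nu)=\frac{\rho(A)+sl(A)}{T_A}.
\end{equation}

\begin{theorem}[Schwartzman~\cite{schwartzman}, Fried~\cite{fried}]\label{theo_fried}
If $y_A(\nu)>0$ for every invariant probability measure $\nu$ on $M_A$, then there is a fibration $M_A\to\R/\Z$ in the class $y_A$ whose fibers are transverse to $\hat R$.
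\end{theorem}

\section{Limits of binding orbits}\label{section_limits}

Closed orbits of nearby contact forms may converge to a multiple cover. We first show that binding orbits cannot do so. Windings of strands near a degenerate orbit are computed in a similar way in~\cite{CGHL1}.

\begin{lemma}\label{lemma_simple}
Let $\mu_k\to\mu$ in $C^\infty$ and let $P_k\in\Sc(\mu_k)$. Then a subsequence of $P_k$ converges, with multiplicity one, to an element of $\Sc(\mu)$.
\end{lemma}

\begin{proof}
A subsequence converges to the $m$-fold cover of a closed orbit $P$ of $\mu$. Moreover $\rho(P_k)\to j:=m\rho(P)\in[0,2]$. If $m=1$ then $P\in\Sc(\mu)$.

Suppose $m\geq2$, and write $P_k$ as a braid $z_k(t)$, $t\in\R/m\Z$. For $0<a<m$ the difference $w_k(t)=z_k(t+a)-z_k(t)$ never vanishes, because $P_k$ is prime. It satisfies a linear equation whose coefficients converge to those of the linearized equation along $P$. Hence a subsequence of $w_k/|w_k(0)|$ converges to a non-trivial $m$-periodic solution of the linearized equation. The winding number of such a solution is $m\rho(P)$. Thus $j\in\{0,1,2\}$, and $\wind(w_k)=j$ for large $k$.

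By~\eqref{sl_braid} we have $-1=m^2sl(P)+(m-1)j$, so $m^2$ divides $(m-1)j+1$. This number is $1$, $m$ or $2m-1$, and each of these lies strictly between $0$ and $m^2$. This is a contradiction.
\end{proof}

\begin{cor}\label{cor_index3}
If $\mu$ is admissible then $\Sc(\mu)$ contains an orbit $P$ of period at most $B_0$ such that either $\rho(P)>1$, or $\rho(P)=1$ and the linearized return map of $P$ is unipotent.
\end{cor}

\begin{proof}
Approximate $\mu$ by non-degenerate admissible forms, and apply Lemma~\ref{lemma_simple} to binding orbits of index $3$. These have $\rho>1$, so their limit $P$ has $\rho(P)\geq1$. If $\rho(P)=1$ then the eigenvalues of the linearized return map are real and positive. If they were different from $1$, the approximating orbits would be hyperbolic with $\rho=1$.
\end{proof}

In the next proof we keep a given orbit in the approximating flows. This device is taken from~\cite[Section~3]{systems}.

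\begin{lemma}\label{lemma_linked}
Let $\mu$ be admissible, with $\Sc(\mu)=\{A\}$ and $\rho(A)>1$. Then $A$ is unknotted, and $\link(Q,A)\geq1$ for every other closed orbit $Q$.
\end{lemma}

\begin{proof}
Choose non-degenerate admissible forms $\mu_k=h_k\mu\to\mu$ with $h_k=1$ and $dh_k=0$ along $Q$. Then $Q$ is a closed orbit of each $\mu_k$. By Lemma~\ref{lemma_simple}, for large $k$ every binding orbit of $\mu_k$ is $C^1$-close to $A$ and has $\rho>1$. Hence all binding orbits have index $3$, and $Q$ is not one of them.

By Theorem~\ref{theo_fols}(c), the leaf through a point of $Q$ is a disk transverse to the flow. Its boundary is isotopic to $A$ in $S^3\setminus Q$. All intersections of $Q$ with this disk are positive, and there is at least one.
\end{proof}

\section{Modifying the flow near a degenerate orbit}\label{section_local}

The purpose of this section is to prove

\begin{propn}\label{propn_local}
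Suppose that $\Sc(\lambda)=\{A\}$ and $\rho(A)=1$. Then there are contact forms $\lambda_n$, each obtained from $\lambda$ by one insertion, such that:
\begin{itemize}
\item[(a)] Outside any given neighborhood of $A$ we have $\lambda_n=\lambda$ for large $n$.
\item[(b)] $\Sc(\lambda_n)=\{A\}$, and $A$ has rotation number greater than $1$ for $\lambda_n$.
\item[(c)] The lifted Reeb vector fields $\hat R_n$ converge uniformly to $\hat R$ on $M_A$.
\end{itemize}
\end{propn}

\subsection{The generating function}

We describe the return map by a generating function, as in the work of Hingston~\cite{hingston} and Ginzburg~\cite{ginzburg} on the Conley conjecture.

Take a flow box $[0,\tau]\times D$ whose central segment lies on $A$. Let $\varphi$ be the local return map to $\{0\}\times D$. Fix an integer $N>2B/T_A$, and then $\epsilon>0$ with $\epsilon N$ sufficiently small. The letter $c$ will denote universal constants.

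By Corollary~\ref{cor_index3}, $d\varphi(0)$ is unipotent. A linear symplectic change of coordinates preserves $\alpha$ and makes $d\varphi(0)$ as close to the identity as we wish. After shrinking $D$ we find a function $F$ with
\[
F(0)=0,\qquad \nabla F(0)=0,\qquad \|D^2F\|<\epsilon,
\]
such that $\varphi=\varphi_1$. Here $\varphi_t(x,y)=(X,Y)$ is defined for $t\in[0,1]$ by
\begin{equation}\label{gen_function}
X-x=tF_y(X,y),\qquad Y-y=-tF_x(X,y).
\end{equation}
The isotopy $\varphi_t$ is generated by $H_t=F\circ\kappa_t$, where $\kappa_t(X,Y)=(X,y)$. From~\eqref{gen_function} we get
\begin{equation}\label{kappa}
|\kappa_t(z)-z|\leq2|\nabla F(z)|,\qquad \|d\kappa_t-I\|\leq c\epsilon.
\end{equation}

The critical points of $F$ are the fixed points of $\varphi$. A fixed point close to $0$ gives an orbit with $sl=-1$, rotation number close to $1$ and period less than $B$. Since $\Sc(\lambda)=\{A\}$, we may assume that $0$ is the only critical point of $F$.

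Let $H'_t$ be a Hamiltonian equal to $H_t$ outside a small disk about $0$, with isotopy $\varphi'_t$. Then
\begin{equation}\label{def_G}
G_t=(H'_t-H_t)\circ\varphi_t
\end{equation}
generates $\varphi_t^{-1}\circ\varphi'_t$. Inserting $G$ therefore changes the return map to $\varphi'_1$.

The isotopy $\varphi_t$ has rotation number $0$ at the origin, whereas $\rho(A)=1$. Consequently, windings in the global trivialization are obtained from windings under $\varphi'_t$ by adding one turn for each return.

\begin{lemma}\label{lemma_yorke}
Let $z(t)$, $0\leq t\leq N$, be a piecewise smooth curve in $D$ with $z(0)\neq0$ and $|\dot z-X_F(z)|\leq c\epsilon|\nabla F(z)|$. Then $z(t)\neq z(0)$ for $0<t\leq N$.
\end{lemma}

\begin{proof}
We have $|\frac{d}{dt}\nabla F(z)|\leq2\epsilon|\nabla F(z)|$. Since $\epsilon N$ is small, Gronwall's inequality gives $|\dot z(t)-X_F(z(0))|\leq\frac12|X_F(z(0))|$ for all $t$. As $X_F(z(0))\neq0$, the curve cannot close up.
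\end{proof}

This is a version of Yorke's estimate~\cite{yorke}. It applies to the trajectories of $F\circ\kappa_t$, extended periodically in time, for any family $\kappa_t$ satisfying~\eqref{kappa}.

\subsection{The critical point is a maximum}

\begin{lemma}\label{lemma_ramp}
Suppose that $0$ is not a local maximum of $F$. For every small $\delta>0$ there is a Morse function $F'$ on $D$ without local maxima, such that $F'=F$ on $\{|z|\geq\delta/4\}$ and $|\nabla F'|\leq2$.
\end{lemma}

\begin{proof}
Choose $q$ with $|q|<\delta/20$ and $F(q)>0$. Let $v(z)=g(|z-q|)$ be a smooth function, where
\[
g(0)<F(q),\quad g(|q|)>0,\quad -1\leq g'<0\text{ on }(0,\infty),\quad g'=-1\text{ on }[2|q|,\infty).
\]
Since $F=O(|z|^2)$, we have $v<F$ on $\{|z|\geq\delta/5\}$ if $D$ and $\delta$ are small. The only critical point of $F$ lies in $\{v>F\}$. The only critical point of $v$ lies in $\{v<F\}$.

We now smooth $\max(F,v)$. Let $\sigma$ be smooth, with $\sigma(s)=0$ for $s\leq-1$, $\sigma(s)=s$ for $s\geq1$, and $\sigma''>0$ on $(-1,1)$. For small $\eta>0$ put
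\[
F'=F+\eta\,\sigma\big((v-F)/\eta\big).
\]
All critical points of $F'$ lie in $\{|v-F|<\eta\}$. On this set $|\nabla F|$ and $|\nabla v|$ are bounded away from zero, uniformly in $\eta$.

At a critical point we have $(1-\sigma')\nabla F+\sigma'\nabla v=0$. Hence $\sigma'$ stays away from $0$ and $1$ there, and the two gradients point in opposite directions. So $\sigma''$ and $|\nabla v-\nabla F|$ are bounded away from zero at all critical points. The Hessian of $F'$ is
\[
\eta^{-1}\sigma''\,(\nabla v-\nabla F)\otimes(\nabla v-\nabla F)+O(1),
\]
so it has a positive eigenvalue at every critical point when $\eta$ is small. A $C^2$-small perturbation supported in $\{|z|<\delta/4\}$ makes $F'$ a Morse function and keeps this property.
\end{proof}

\begin{lemma}\label{lemma_max}
The origin is a strict local maximum of $F$.
\end{lemma}

\begin{proof}
An isolated critical point which is a local maximum is a strict one. So suppose that $0$ is not a local maximum, and take $F'$ as in Lemma~\ref{lemma_ramp}.

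Let $\chi$ be a cut-off function equal to $0$ on $\{|z|\leq\delta\}$ and to $1$ on $\{|z|\geq2\delta\}$, with $|\nabla\chi|\leq2/\delta$. Set
\[
\kappa'_t=\mathrm{id}+\chi\cdot(\kappa_t-\mathrm{id}),\qquad H'_t=F'\circ\kappa'_t.
\]
Since $|\nabla F(z)|\leq\epsilon|z|$, the maps $\kappa'_t$ satisfy~\eqref{kappa}. The function $G$ in~\eqref{def_G} is supported in $\{|z|\leq3\delta\}$ and satisfies $|G|+|z||\nabla G|=O(\delta)$. For small $\delta$ we may insert it and obtain an admissible form $\lambda'$.

Let $P\in\Sc(\lambda')$. If $P$ avoided $[0,\tau]\times\{|z|\leq3\delta\}$, it would be an element of $\Sc(\lambda)$ different from $A$. So $P$ meets this set. For small $\delta$ it then stays near $A$, and corresponds to a periodic trajectory of $H'_t$ of period $m\leq N$.

By Lemma~\ref{lemma_yorke} this trajectory enters $\{|z|<\delta/4\}$. Outside that disk its speed is at most $2\epsilon|z|$. So it remains in $\{|z|<\delta\}$, where $H'_t=F'$ is autonomous. There are three possibilities.
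\begin{itemize}
\item The trajectory is a saddle of $F'$. Then $P$ is hyperbolic and $\rho(P)=1$.
\item It is a minimum of $F'$. Then $\rho(P)<1$.
\item It runs $j\geq1$ times around a regular closed level curve of $F'$. The enclosed disk contains no local maximum, so $F'$ decreases inwards and the motion is clockwise. Hence $\rho(P)=m-j$, and each winding number in~\eqref{sl_braid} equals $m-j$. Therefore
\[
-1=sl(P)=-m^2+(m-1)(m-j)=-m-(m-1)j.
\]
This forces $m=1$, and so $\rho(P)\leq0$.
\end{itemize}
Thus no element of $\Sc(\lambda')$ satisfies the conclusion of Corollary~\ref{cor_index3}, a contradiction.
\end{proof}

\subsection{Making the maximum non-degenerate}

\begin{lemma}\label{lemma_nondeg}
There are smooth functions $F_n\to F$ in $C^2$, equal to $F$ outside disks shrinking to $0$, whose only critical point is a non-degenerate maximum at $0$.
\end{lemma}

\begin{proof}
The Hessian of $F$ at $0$ has rank $0$ or $1$. If the rank is $1$, there are local coordinates $(u,v)$ in which $F=g(u)-v^2$, with $ug'(u)<0$ for $u\neq0$. Let $\chi$ be a cut-off function with small support, equal to $1$ near $0$. Then $F-\eta\chi u^2$ has the required properties when $\eta>0$ is small enough.

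Suppose $D^2F(0)=0$. For small $a>0$ the set $\{F\geq-a\}$ is, near $0$, a smooth closed disk. Hence there is a smooth function $E$, equal to $F$ on $\{F\leq-a\}$, whose only critical point is a non-degenerate maximum at $0$. Choose a smooth $g:\R\to\R$ with
\[
g(s)=s\text{ for }s\leq-2a,\quad g'=\eta\text{ on }[-a,\infty),\quad 0<g'\leq1,\quad |g''|\leq2/a.
\]
Then $g\circ E$ has a non-degenerate maximum at $0$ and no other critical point. It equals $F$ on $\{F\leq-2a\}$.

On $\{F\geq-a\}$ its Hessian is $\eta D^2E$, which is as small as we wish. On $\{-2a\leq F\leq-a\}$ its Hessian is $g'D^2F+g''\,\nabla F\otimes\nabla F$. Let $r$ be the maximum of $|z|$ on this set, and let $K$ be the supremum of $\|D^2F\|$ on $\{|z|\leq2r\}$. Since $F\leq0$, Taylor's formula at the point $z+\nabla F(z)/K$ gives $|\nabla F|^2\leq2K|F|\leq4Ka$. So the Hessian is bounded by $9K$, which tends to $0$ with $a$. The $C^2$ convergence follows.
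\end{proof}

\begin{proof}[Proof of Proposition~\ref{propn_local}]
Let $H^n_t$ be the Hamiltonian obtained from $F_n$ in the same way that $H_t$ was obtained from $F$. Differentiating~\eqref{gen_function} in $t$ expresses its vector field as $\nabla F_n$ multiplied by a matrix that depends smoothly on $t$ and $D^2F_n$. Since $F_n\to F$ in $C^2$ and $\nabla F_n(0)=0$, the functions $G^n$ given by~\eqref{def_G} satisfy
\[
|\nabla G^n_t(z)|\leq\epsilon_n|z|,\qquad\epsilon_n\to0.
\]
Their supports shrink to $0$. Let $\lambda_n$ be obtained by inserting $G^n$. Then (a) holds, and $A$ is a closed orbit of $\lambda_n$. Writing the last estimate in polar coordinates gives (c).

A non-degenerate maximum with small Hessian has small positive rotation. Hence $A$ has rotation number slightly greater than $1$ for $\lambda_n$, and $A\in\Sc(\lambda_n)$ for large $n$. As in the proof of Lemma~\ref{lemma_max}, any other element of $\Sc(\lambda_n)$ would give a periodic trajectory of $H^n_t$ of period at most $N$, different from $0$. This is excluded by Lemma~\ref{lemma_yorke} applied to $F_n$. Thus (b) holds.
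\end{proof}

\section{Constructing the Hopf link}\label{section_hopf}

In this section we prove Theorem~\ref{main2}. Suppose that alternative (ii) fails. By Corollary~\ref{cor_index3} we have $\Sc(\lambda)=\{A\}$ with $\rho(A)\geq1$. If $\rho(A)=1$, let $\lambda_n$ be given by Proposition~\ref{propn_local}. If $\rho(A)>1$, put $\lambda_n=\lambda$. In both cases Lemma~\ref{lemma_linked} applies to $\lambda_n$. In particular, $A$ is unknotted and $M_A$ is a solid torus.

\subsection{Linking of invariant measures}

Hryniewicz, Salom\~ao and Wysocki~\cite{HSW} use holomorphic curves to pass from linking conditions on closed orbits to global sections, when the rotation number with respect to the page is positive. We need a statement that also covers $\rho(A)=1$, and we obtain it by closing up orbit segments.

\begin{lemma}\label{lemma_measures}
Let $\mu$ be $\lambda$ or one of the $\lambda_n$. Every invariant probability measure $\nu$ of its Reeb flow on $S^3\setminus A$ satisfies $y_A(\nu)>0$.
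\end{lemma}

\begin{proof}
We may assume that $\nu$ is ergodic. Suppose first that it is carried by a closed orbit. If $\mu=\lambda_n$, we apply Lemma~\ref{lemma_linked}. If $\mu=\lambda$, the orbit is also an orbit of $\lambda_n$ for large $n$, and the same lemma applies.

Otherwise, the support of $\nu$ contains a point $p$ lying on no closed orbit of period at most $B+1$. Choose a flow box $[0,\tau]\times U$ based at $p$ and disjoint from $A$, with $\tau<1$. Here $U$ is an open disk of radius $r$. If $r$ is small, trajectories leaving the box take time greater than $B$ to return to it.

Consider a trajectory from $z\in\{0\}\times U$ to its first return $z'\in\{0\}\times U$. Close it to a loop $\ell$ by the segment from $z'$ to $z$. We claim that
\begin{equation}\label{loop_link}
\link(\ell,A)\geq1.
\end{equation}

Take the affine function which vanishes on that segment and generates the translation by $z-z'$. Cut it off in a thin neighborhood of the segment inside $U$. This gives a Hamiltonian $G$ whose time-one map sends $z'$ to $z$, with $|\nabla G|=O(r)$ and $|G|=O(r^2)$ uniformly in $z$ and $z'$. For small $r$ we may insert it into $\mu$. The new flow has a closed orbit homotopic to $\ell$ in $S^3\setminus A$.

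If $\mu=\lambda$, we also make the insertion that defines $\lambda_n$. We take $n$ so large that its support misses the box, this closed orbit, and all trajectories of length $B$ leaving the box. In either case every closed orbit through the box has period greater than $B$. So the resulting form satisfies the hypotheses of Lemma~\ref{lemma_linked}, and~\eqref{loop_link} follows.

By the ergodic theorem, a $\nu$-typical trajectory returns to $\{0\}\times U$ with positive frequency. Adding~\eqref{loop_link} over its successive returns shows that $y_A(\nu)$ is at least this frequency.
\end{proof}

By Lemma~\ref{lemma_measures} and~\eqref{boundary_measure}, Theorem~\ref{theo_fried} applies to each $\lambda_n$. We obtain fibrations of the solid torus $M_A$ by closed disks transverse to $\hat R_n$.

\subsection{The self-linking number of a fixed point}

The next lemma is the analogue in our setting of~\cite[Proposition~4.1]{systems}.

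\begin{lemma}\label{lemma_sl}
Let $P\subset S^3\setminus A$ be a closed orbit of $\lambda_n$ with $\link(P,A)=1$. Then $A\cup P$ is a Hopf link.
\end{lemma}

\begin{proof}
The orbit $P$ is a section of the fibration. So we can trivialize the fibration as $\R/\Z\times\D$ with $P=\R/\Z\times0$. In particular, $A\cup P$ is isotopic to a pair of Hopf fibers. After twisting the trivialization, we may assume that $\R/\Z\times1$ is homotopic in $\partial M_A$ to a meridian of $A$.

Let $Z$ be the constant vector field $\partial_x$ on $\D$. The push-off of $P$ along $Z$ is homotopic in $S^3\setminus P$ to a small meridian of $A$. Hence it has linking number $0$ with $P$.

Projecting $Z$ along the flow gives a non-vanishing section of the contact structure over $S^3\setminus A$. Its winding with respect to the global trivialization is the same on all the loops $\R/\Z\times\{r\}$, $0\leq r<1$. For $r$ near $1$, $Z$ is transverse to the tori around $A$, so it is homotopic to the radial direction. Along a positive meridian the radial direction winds once. Therefore $0=sl(P)+1$.
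\end{proof}

\subsection{Bounding the periods}

If $\rho(A)>1$, the return map of $\lambda$ to the interior of a fiber preserves the finite area form $d\lambda$. By Brouwer's translation theorem it has a fixed point. Lemma~\ref{lemma_sl} then gives a Hopf link.

Assume now that $\rho(A)=1$. By Theorem~\ref{theo_two}, $\lambda$ has a closed orbit $Q\neq A$. It is an orbit of $\lambda_n$ for large $n$, so $p=\link(Q,A)\geq1$. If $p=1$ we conclude by Lemma~\ref{lemma_sl}. So let $p\geq2$.

Let $W$ be obtained from $M_A$ by blowing up $Q$, and let $y_Q\in H^1(W;\Z)$ be the linking number with $Q$. The fields $\hat R_n$ lift to $W$ and converge uniformly to the lift of $\hat R$, because $\lambda_n=\lambda$ near $Q$.

\begin{lemma}\label{lemma_nielsen}
There is $j\in\Z$ such that, for all large $n$, the field $\hat R_n$ has a closed orbit $P_n\subset W$ with $y_A(P_n)=1$ and $y_Q(P_n)=j$.
\end{lemma}

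\begin{proof}
For each $n$ we have a fibration of $W$ in the class $y_A$, transverse to $\hat R_n$. Closed orbits with $y_A=1$ are the fixed points of its return map. Let $a_j$ be the total fixed point index of those with $y_Q=j$.

The sum $\sum_ja_jt^j$ is the Lefschetz number twisted by $y_Q$, which is invariant under homotopy of the return map; see~\cite{fried2}. Fibrations of $W$ in the same cohomology class are isotopic~\cite{thurston}. Hence the integers $a_j$ do not depend on $n$.

Since $p\geq2$, the orbit $Q$ gives no fixed point. So $\sum_ja_j$ is the Lefschetz number of a map of the closed disk, which is $1$. Choose $j$ with $a_j\neq0$.
\end{proof}

\begin{lemma}\label{lemma_bounded}
The periods of the orbits $P_n$ are bounded.
\end{lemma}

\begin{proof}
Suppose that the periods tend to infinity along a subsequence. After passing to a further subsequence, the probability measures carried by $P_n$ converge to an $\hat R$-invariant measure $\nu$ on $W$. Dividing the identities of Lemma~\ref{lemma_nielsen} by the periods gives
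\[
y_A(\nu)=0,\qquad y_Q(\nu)=0.
\]
By~\eqref{boundary_measure}, $y_A$ vanishes on invariant measures supported on the torus over $A$. By Lemma~\ref{lemma_measures}, it is positive on all other ergodic measures. Hence $\nu$ is supported on the torus over $A$. But then $y_Q(\nu)=\link(A,Q)/T_A>0$, a contradiction.
\end{proof}

By Lemma~\ref{lemma_bounded}, a subsequence of $P_n$ converges to a periodic trajectory of $\hat R$ with $y_A=1$. This trajectory cannot lie on the invariant torus over $A$, where $y_A$ vanishes on periodic trajectories. So along the subsequence $P_n$ stays a definite distance from $A$.

By Proposition~\ref{propn_local}(a), for large $n$ the orbit $P_n$ avoids the support of the insertion. It is therefore a closed orbit of $\lambda$, with the same self-linking number as for $\lambda_n$. By Lemma~\ref{lemma_sl}, $A\cup P_n$ is a Hopf link. This proves Theorem~\ref{main2}, and with it Theorem~\ref{main}.

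\end{document}
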